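# Exact phase boundaries and thermal stripe order in the Mott insulator of Rashba bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the classical spin model for the Mott insulator of Rashba spin-orbit coupled bosons on the square lattice. We first determine exactly where the planar ferromagnet and the vortex crystal are ground states. We then examine the conjecture that fluctuations select the vortex crystal from its degenerate family. For thermal fluctuations we disprove it throughout the interior of that region, provided the inter-species repulsion does not exceed the intra-species one. The vortex crystal maximizes the spin-wave free energy, and the full nonlinear model has long-range collinear stripe order at all sufficiently low positive temperatures.

## 1 Introduction

Deep in the Mott regime, spin-orbit coupled bosons form a magnet with competing Heisenberg, compass and Dzyaloshinskii-Moriya (DM) exchange [1,2]. Zhang, Cole, Paramekanti and Trivedi [3] describe its classical phase diagram, obtained by Monte Carlo annealing. At strong spin-orbit coupling they find a $2\times2$ vortex crystal (VX), which belongs to a continuous family of degenerate states. They conjecture that thermal and quantum fluctuations single it out.

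Later work points instead to the collinear members of the family. For spin-independent interactions, Sun and Ye [4] located the linear instability of the family and found that the zero-point spin-wave energy favors stripes. Tensor-network calculations for spin 1/2 on a $12\times12$ lattice also give stripes [5]. Without the DM term, the classical ground states are known exactly, and thermal selection has been studied by spin waves and simulations [6,7]. These works do not prove where the family minimizes the energy of the Rashba model, or which order exists in the infinite system.

Rigorous proofs of order by disorder [8] were given for other magnets in refs. [9,10]. They rely on reflection positivity, whose standard criterion fails here. The coupling matrix across a mirror line has determinant $-(2\lambda-1)\cos^22\alpha-\lambda^2\sin^22\alpha$ in the notation below, which is negative for $\lambda\ge1/2$.

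In this paper we obtain closed-form phase boundaries and prove stripe order without reflection positivity. In Sec. 2 we define the model and state the results. Sec. 3 treats the ground states, Sec. 4 the spin-wave free energy and Sec. 5 the Gibbs states. Sec. 6 lists what remains open. Three technical estimates are proved in the appendices.

## 2 Basic theoretical model

### 2.1 Exchange Hamiltonian

Let $\alpha\in(0,\pi/2)$, $\alpha\ne\pi/4$, be the spin-orbit angle, and let $\lambda=U'/U>0$ be the ratio of inter- to intra-species repulsion. Define

$$\zeta=\frac{1-|\cos2\alpha|}{1+|\cos2\alpha|},\qquad g=(2\lambda-1)(1-\zeta),\qquad \omega=D^2=\lambda^2\zeta .$$

We use the exchange tensors in the appendix of ref. [3], with unit vectors $\mathbf S_i$ and the sign of $S^y$ reversed. Energies are measured in units of $(4t^2/\lambda U)(1+|\cos2\alpha|)$. On a torus $\Lambda$ of even side, after adding a constant,

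$$H=|\Lambda|+\sum_i\Big[\mp\tfrac{1-\zeta}2S^x_iS^x_{i+\hat x}-\tfrac{1+\zeta}2S^y_iS^y_{i+\hat x}\mp\tfrac g2S^z_iS^z_{i+\hat x}+D(S^x_iS^z_{i+\hat x}-S^z_iS^x_{i+\hat x})+(x\leftrightarrow y)\Big].$$

Upper signs refer to $\alpha<\pi/4$ and lower signs to $\alpha>\pi/4$. In momentum space $H=\sum_k\mathbf S_k^\dagger\mathsf L(k)\mathbf S_k$, where

$$\mathsf L_{xx}=1\mp\tfrac{1-\zeta}2\cos k_1-\tfrac{1+\zeta}2\cos k_2,\quad \mathsf L_{zz}=1\mp\tfrac g2(\cos k_1+\cos k_2),\quad \mathsf L_{xz}=iD\sin k_1. \tag{1}$$

The entries $\mathsf L_{yy},\mathsf L_{yz}$ follow by $k_1\leftrightarrow k_2$, and $\mathsf L_{xy}=0$.

For $\alpha<\pi/4$, the uniform in-plane states (xyFM) have zero energy. For $\alpha>\pi/4$ we introduce

$$\sigma_i=\big((-1)^{i_1}S^x_i,\ (-1)^{i_2}S^y_i,\ S^z_i\big).$$

The states $\sigma_i=(\cos\varphi,\sin\varphi,0)$ then have zero energy, and we call them the *vortex family*. The vortex crystal is $\varphi=\pi/4$. The four stripes are $\varphi=n\pi/2$, $n=0,\dots,3$, with directions denoted by $e_n$.

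### 2.2 General discussion

We prove three statements. A ground state means a minimizer of $H$ on every even torus.

**1. Exact phase boundaries.** *The xyFM and the vortex family are ground states if and only if the conditions in Table 1 hold. When the inequalities are strict, there are no other ground states. If $\tan^2\alpha\ge1+4\lambda^2$ and $(4\lambda-3)|\cos2\alpha|>1$, the only ground states are the two Néel states along $z$ (zAFM).*

*Table 1. Exact regions of the planar ground states.*

| Phase | Condition | Equivalent form |
|---|---|---|
| xyFM, $\alpha<\pi/4$ | $2\lambda^2\sin^22\alpha\le\cos2\alpha\,[1+(3-4\lambda)\cos2\alpha]$ | $4\omega\le(1-\zeta)(1-g)$ |
| Vortex family, $\alpha>\pi/4$ | $\tan^2\alpha\ge1+4\lambda^2$ and $(3-4\lambda)\cos2\alpha\le1$ | $4\omega\le1-\zeta$ and $g\le1$ |

At $\lambda=1$ the vortex boundary is $\alpha=\arctan\sqrt5\approx0.366\pi$. The linear instability of ref. [4] is therefore the exact classical boundary. The annealed diagram of ref. [3] places it near $0.39\pi$.

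The other two statements concern the region

$$0<\lambda\le1,\qquad \tan^2\alpha>1+4\lambda^2. \tag{2}$$

**2. The vortex crystal maximizes the spin-wave free energy.** *In the region (2), the classical harmonic free energy $F(\varphi)$, per site and in units of the temperature, strictly increases with $\sin^22\varphi$. Moreover,*

$$F(\varphi)-F(0)\ge10^{-3}\,\omega^2\sin^22\varphi. \tag{3}$$

**3. Long-range stripe order.** *Assume (2) and let $\varepsilon>0$. There is $T_0>0$ such that, at every temperature $0<T<T_0$:*

*(a) For each $n$ there is an infinite-volume Gibbs state, invariant under even translations, with $\langle|\sigma_i-e_n|^2\rangle\le\varepsilon$ at every site. In particular $\langle\sigma_i\cdot\sigma_j\rangle\ge1-2\varepsilon$ at all distances.*

*(b) In every periodic Gibbs state, the spatial average of $\langle d_i^2\rangle$ is at most $\varepsilon$, where $d_i=\min_n|\sigma_i-e_n|$.*

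We have $(S^x_iS^y_i)^2\le d_i^2$, while the vortex crystal has $(S^x_iS^y_i)^2=1/4$. Part (b) thus excludes the vortex crystal as a low-temperature phase.

## 3 Planar ground states

We prove Statement 1 by writing $H$ as a sum of squares, a local form of the Luttinger-Tisza method [11]. On the plaquette $p$ with lower left corner $i$, put

$$x_{ab}=\tfrac14\sum_{j\in\{0,1\}^2}(-1)^{aj_1+bj_2}S^x_{i+j},\qquad a,b\in\{0,1\},$$

and define $y_{ab},z_{ab}$ likewise. Then $\sum x_{ab}^2$ is the plaquette mean of $(S^x)^2$. Inserting $(-1)^a$ or $(-1)^b$ gives the mean product on horizontal or vertical bonds. Hence $H$ is the sum over plaquettes of

$$\sum_{u=x,y,z}\sum_{a,b}\mathsf L_{uu}(\pi a,\pi b)\,u_{ab}^2+2D\sum_b(x_{1b}z_{0b}-x_{0b}z_{1b})+2D\sum_a(y_{a1}z_{a0}-y_{a0}z_{a1}).$$

For any two components $u,v$, the following sums telescope:

$$\sum_p(u_{0b}v_{1b'}+u_{1b}v_{0b'})=\sum_p(u_{a0}v_{a'1}+u_{a1}v_{a'0})=0. \tag{4}$$

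(I) Let $\alpha>\pi/4$. By (4), we may replace the DM terms by $4D(x_{11}z_{01}-x_{00}z_{10}+y_{11}z_{10}-y_{00}z_{01})$ and add $-8\omega(x_{00}y_{11}+x_{11}y_{00}+2x_{01}y_{10})$. This gives $H=\sum_ph_p$ with

$$\begin{aligned}h_p={}&(1+g)z_{00}^2+(1-g)z_{11}^2+[z_{10}-2D(x_{00}-y_{11})]^2+[z_{01}-2D(y_{00}-x_{11})]^2\\&+(1-\zeta-4\omega)(x_{00}^2+y_{00}^2)+(1+\zeta-4\omega)(x_{11}^2+y_{11}^2)\\&+8\omega(x_{01}-y_{10})^2+(2-8\omega)(x_{01}^2+y_{10}^2).\end{aligned}\tag{5}$$

Since $g>-1$, all coefficients are nonnegative under the conditions of Table 1. If those conditions are strict, $h_p$ vanishes only when all amplitudes other than $x_{10},y_{01}$ vanish. This is exactly the vortex family.

(II) Keep $4\omega\le1-\zeta$ but let $g>1$. Then $h_p=h_p|_{g=1}+(g-1)(z_{00}^2-z_{11}^2)\ge1-g$, with equality exactly when $z_{11}=\pm1$. This gives the zAFM.

(III) Let $\alpha<\pi/4$ and $4\omega\le(1-\zeta)(1-g)$, so that $g<1$ and $\mu=4\omega/(1-g)\le1-\zeta$. We replace the DM terms by $4D(x_{10}z_{00}+x_{11}z_{01}+y_{01}z_{00}+y_{11}z_{10})$ and add $2\mu(x_{10}y_{01}-x_{01}y_{10})$. Now

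$$\begin{aligned}h_p={}&(1-g)\Big[z_{00}+\frac{2D(x_{10}+y_{01})}{1-g}\Big]^2+(1+g)z_{11}^2+(z_{10}+2Dy_{11})^2+(z_{01}+2Dx_{11})^2\\&+(1-\zeta-\mu)(x_{10}^2+y_{01}^2)+(1+\zeta-\mu)(x_{01}^2+y_{10}^2)\\&+\mu(x_{01}-y_{10})^2+(2-4\omega)(x_{11}^2+y_{11}^2).\end{aligned}$$

All coefficients are nonnegative. Under the strict inequality, only $x_{00},y_{00}$ can be nonzero at zero energy.

(IV) For necessity, take the member of either planar family that points along $y$. It lies in the kernel of $\mathsf L$, so its second variation is the $xz$ block of (1). The determinant of this block is

$$\tfrac14[(1-\zeta)(1-g)-4\omega]k^2+O(k^4)\quad\text{at }(k,0),\ \alpha<\pi/4,$$

$$\tfrac14[1-\zeta-4\omega]k^2+O(k^4)\quad\text{at }(\pi+k,0),\ \alpha>\pi/4.$$

If the bracket is negative, large tori have states of negative energy. If $\alpha>\pi/4$ and $g>1$, the zAFM has negative energy. This completes the proof of Statement 1.

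From now on we assume (2), so that

$$\omega\le\zeta,\qquad \omega<\tfrac15,\qquad |g|\le1-\zeta. \tag{6}$$

Positive constants $c,C$ depend only on $\alpha,\lambda$. The quadratic form

$$\mathcal E_p=\sum_{\langle ij\rangle\subset p}|\sigma_i-\sigma_j|^2+\sum_{i\in p}(\sigma_i^z)^2$$

has the same kernel as (5). Therefore

$$c\,\mathcal E_p\le h_p\le C\,\mathcal E_p. \tag{7}$$

## 4 Spin-wave free energy

Write the azimuth of $\sigma_i$ as $\varphi+\theta_i$ and put $z_i=\sigma^z_i$. In this section $\langle\cdot\rangle$ is the Brillouin-zone average. We use

$$m=\tfrac12(\cos k_1+\cos k_2),\quad q=\tfrac12(\cos k_1-\cos k_2),\quad M=m^2,\quad Q=q^2,\quad W=1-M-Q,$$

together with $\psi=\cos2\varphi$, $\tilde m=m+\zeta q\psi$, $\xi=\sin\varphi\sin k_1$ and $\eta=\cos\varphi\sin k_2$.

By (1), the quadratic energy couples $(\theta_k,\theta_{k+(\pi,\pi)},z_{k+(\pi,0)},z_{k+(0,\pi)})$ through

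$$\begin{pmatrix}1-\tilde m&0&iD\xi&-iD\eta\\0&1+\tilde m&iD\eta&-iD\xi\\-iD\xi&-iD\eta&1-gq&0\\iD\eta&iD\xi&0&1+gq\end{pmatrix}.$$

The free energy is $F=\frac14\langle\log\Delta\rangle$, where the determinant of this matrix is

$$\Delta=1-\tilde m^2-g^2Q-2\omega(\xi^2+\eta^2)+[gq\tilde m-\omega(\xi^2-\eta^2)]^2.$$

By (7), $\Delta\ge c\,\mathrm{dist}(k,\{0,(\pi,\pi)\})^2$ for all $\varphi$. Since $\sin^2k_{1,2}=W\mp2mq$, we can write $\Delta=a_0+a_1\psi+a_2\psi^2$ with

$$a_0=1-M-g^2Q-2\omega W+(g+2\omega)^2MQ,\qquad a_2=(g\zeta Q+\omega W)^2-\zeta^2Q,$$

$$a_1=-2\omega mq\,J,\qquad J=\frac{1-g(g+2\omega)Q}{\lambda^2}+2-(g+2\omega)W.$$

**(1) Bounds on the coefficients.** Put

$$\Theta=1-g^2Q,\qquad s=\frac{\omega(1-Q)}\Theta\le\frac15,\qquad r=\frac{MQ}{(1-M)(1-Q)}.$$

From $|m|+|q|\le1$ we get $W\ge2|mq|$ and $|mq|\le1/4$. Since $(1-M)(1-Q)=W+MQ$, this gives $r\le1/9$. Direct substitution yields

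$$W=(1-M)(1-Q)(1-r),\qquad a_0=(1-M)\Theta\,(1-2s+\vartheta sr),$$

where $\vartheta=2+4(g+\omega)\in[-2,6]$ by (6). As $(1-4s/3)^2\le1-2s-s^2$ for $s\le1/5$,

$$a_0^2\le(1-M)^2\Theta^2(1-2s-s^2),\qquad a_0\ge(1-M)\Theta(1-2s)(1-r). \tag{8}$$

Cauchy-Schwarz, with $g^2Q+\Theta=1$, gives $a_2\le\omega^2W^2/\Theta$. Hence

$$\frac{a_2}{a_0}\le b:=\frac{\omega^2W(1-Q)}{\Theta^2(1-2s)}\le\frac{s^2}{1-2s}. \tag{9}$$

Finally, (6) implies $g+2\omega\le6/5$ and $g(g+2\omega)\le1$, so $J\ge2+M-W/5$. With $u=M/(1-M)$,

$$\frac{J^2}{(1-M)^2}\ge\Big(2-\frac{1-Q}5+3u\Big)^2\ge4-\tfrac45(1-Q)+\tfrac{54}5u+9u^2. \tag{10}$$

**(2) Dependence on the angle.** Factor $\Delta=a_0(1-r_1\psi)(1-r_2\psi)$. Exchanging $k_1$ and $k_2$ reverses only $a_1$, so

$$F=\tfrac18\big\langle\log\big[a_0^2(1-r_1^2\psi^2)(1-r_2^2\psi^2)\big]\big\rangle.$$

Minus the derivative of the logarithm with respect to $\psi^2$ obeys

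$$\sum_{j=1,2}\frac{r_j^2}{1-r_j^2\psi^2}\ge\frac{a_1^2}{a_0^2}-\frac{2b}{1-b}. \tag{11}$$

To see this, note that $r_1^2+r_2^2\ge a_1^2/a_0^2-2b$. If the $r_j$ are real, positivity of $\Delta$ gives $|r_j|<1$, and each term is at least $r_j^2$. Otherwise $|r_j|^2=a_2/a_0\le b$, and each term differs from $r_j^2$ by at most $b^2/(1-b)$.

Define $\chi=(1-2\omega-\omega^2)/[\Theta^2(1-2s-s^2)]$. This is a smooth positive function of $Q$ alone, with $\chi(0)=1$. Equations (8), (9) and (11) show that $F$ decreases with $\psi^2$ at a rate of at least

$$\frac{\omega^2}{4(1-2\omega-\omega^2)}\Big\langle\chi\Big[\frac{2MQJ^2}{(1-M)^2}-W(1-Q)\Big]\Big\rangle. \tag{12}$$

**(3) Integration by parts.** The integrand of (12) changes sign. To control its average, we use the divergence-free vector field $\mathcal D=\sin k_2\,\partial_1+\sin k_1\,\partial_2$. It satisfies

$$\mathcal Dq=0,\qquad \mathcal D(m\sin k_1\sin k_2)=3MW+8MQ-W(1-Q).$$

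We may therefore replace $W(1-Q)$ in (12) by $3MW+8MQ$. By (10), the average is then at least $\langle\chi(f_+-f_-)\rangle$, where

$$f_+=2MQ\big(\tfrac{54}5u+9u^2\big),\qquad f_-=\tfrac85MQ(1-Q)+3MW.$$

Appendix A shows from elementary integrals that

$$\langle\chi(f_+-f_-)\rangle>0.006. \tag{13}$$

The rate (12) thus exceeds $10^{-3}\omega^2$, which proves Statement 2.

## 5 Stripe order at low temperature

The anisotropy (3) is of order $T$ in energy, which suggests coarse graining on the length $T^{-1/2}$. Coarse graining followed by surgery in a boundary layer is familiar from Kac models [12] and from random-field-induced order [13]. In those problems an on-site symmetry exchanges the phases inside a contour. Here the $x$ and $y$ stripes are related only by a spatial symmetry, which changes the shape of a domain. We compare them using Shearer's entropy inequality and a continuity argument on a finite torus.

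### 5.1 Coarse graining

Let $\beta=1/T$. We fix a large number $A$ and then take $\beta$ large. The constants $c,C$ do not depend on $A$, $\beta$, the torus, or the parameter $\gamma\ge0$ introduced next. Define

$$X_p=\sum_{i\in p}d_i^2+(\beta\mathcal E_p-A)_+,\qquad \mathcal H_E=\beta H_E+\gamma X_E.$$

Here $H_E$ and $X_E$ sum the nonnegative terms $h_p$ and $X_p$ over plaquettes contained in the set of sites $E$.

The symbol $\int_E$ integrates the spins in $E$ with the uniform probability measure. Put $Z_\gamma=\int_\Lambda e^{-\mathcal H_\Lambda}=e^{p_\gamma|\Lambda|}$, with associated probability $\mathbb P_\gamma$. The physical model is $\gamma=0$. For every $\gamma$, the symmetries $\mathbf S\to-\mathbf S$ and $x\leftrightarrow y$ together permute the four stripes transitively.

We use the scales

$$\ell\simeq\beta^{1/20},\qquad w\simeq A^{-3}\sqrt\beta,\qquad L\simeq A^4\sqrt\beta,\qquad \tau=A^3\beta,\qquad \delta=A^{-6}.$$

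The three lengths are rounded to integers, with $\ell$ even and dividing $L$. The torus has side $NL$, with $N\ge16$ even. Note that $\delta L^2+\beta^{1/5}L\le C\tau/A$.

Let $p_*=\log(T/4)-F(0)$. In Appendix B we deduce from (3) that, for some $\kappa=\kappa(\alpha,\lambda)>0$,

$$\log\int_Ee^{-\beta H_E+\kappa X_E}\le(p_*+\delta)|E|+\beta^{1/5}|\partial E|,\qquad p_\gamma\ge p_*-C(1+\gamma)\delta. \tag{14}$$

Here $|\partial E|$ counts the boundary bonds of $E$.

Tile the torus by $L\times L$ blocks. Their corners $v\in L\mathbb Z^2$ are called *vertices*, and each vertex has eight *neighbors*. Let $B_v=v+[-L,L)^2$, and call $v$ *good* if $X_{B_v}\le\tau$.

Consider a row or column of $B_v$, or a square circuit in $B_v$ centered at $v$ with radius at least $L/2$. Call this path *quiet* if the $X_p$ of the plaquettes of $B_v$ touching it sum to at most $A^{-3/4}\sqrt\beta$.

*All spins on a quiet path lie within $1/4$ of a single $e_n$.* Indeed, put $j=\lfloor\sqrt{\beta/A}/16\rfloor$. For large $A$, the sum of the $X_p$ is less than $j/64$. Over $j$ consecutive bonds the spin then moves by at most $j\sqrt{2AT}<1/8$, by Cauchy-Schwarz. If some $d_i$ exceeded $1/4$, then $j$ sites would have $d_i>1/8$, and the sum would exceed $j/64$. The same bound on the steps prevents a change of $n$.

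At a good vertex, all but a fraction $2A^{-1/4}$ of the rows and columns are quiet. Crossing quiet paths have the same $n$, so all quiet paths of $B_v$ share one value, the *label* of $v$. Moreover,

$$|B_v|^{-1}\sum_{i\in B_v}|\sigma_i-e_n|^2\le CA^{-1/4}. \tag{15}$$

Neighboring good vertices have the same label, because a quiet row of one crosses a quiet column of the other. Vertices that are not good have no label.

### 5.2 An entropy bound for domains of any shape

Let $P$ be a nonempty proper set of vertices, and let $\partial P$ consist of its members with a neighbor outside $P$. Write

$$B(P)=\bigcup_{v\in P}B_v,\qquad \Omega=B(P),\qquad \Omega'=B(P^c\cup\partial P).$$

Then $\Omega\cup\Omega'=\Lambda$ and $\Omega\cap\Omega'=B(\partial P)$.

Let $Y$ count the vertices of $\partial P$ that do not have label $n$, and set $Z_n(P)=\int_\Omega e^{-\mathcal H_\Omega}\mathbf 1_{Y=0}$. In Appendix C we join configurations on $\Omega$ and $\Omega'$ and prove

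$$Z_n(P)\int_{\Omega'}e^{-\mathcal H_{\Omega'}-C(1+\gamma)\beta L^2Y}\le Z_\gamma\exp\Big[p_*|\Omega\cap\Omega'|+C(1+\gamma)\frac\tau A|\partial P|\Big]. \tag{16}$$

Let $\rho(\gamma)$ be the $\mathbb P_\gamma$-probability that two independent, uniformly chosen vertices fail to have a common label. We claim that

$$\rho(\gamma)\le T^2\quad\Longrightarrow\quad\log Z_n(P)\le p_\gamma|B(P)|+C(1+\gamma)\frac\tau A|\partial P|. \tag{17}$$

The volume term contains the exact $p_\gamma$, so the error grows only with the boundary of $P$.

To prove (17), let $F_n$ be the fraction of vertices with label $n$, and let $G_n=\{F_n>1/2\}$. We have

$$\rho=\mathbb E\Big(1-\sum_nF_n^2\Big)\ge\mathbb E\big(1-\max_nF_n\big).$$

By symmetry, $\mathbb P_\gamma(G_n)\ge(1-2\rho)/4\ge1/8$. The measure $\nu_n=\mathbb P_\gamma(\cdot\mid G_n)$ is invariant under block translations. Under it, a given vertex fails to have label $n$ with probability at most $8T^2$.

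Let $\mathcal S(E)$ be the entropy of the marginal of $\nu_n$ on $E$, relative to the uniform measure. Shearer's inequality [14] states that $\sum_j\mathcal S(E_j)\ge k\,\mathcal S(\Lambda)$ whenever the sets $E_j$ cover each site exactly $k$ times. Applying it to the block translates of $\Omega'$, and using positivity of the plaquette terms for the energy, we get

$$\mathcal S(\Omega')-\nu_n(\mathcal H_{\Omega'})\ge\frac{|\Omega'|}{|\Lambda|}\big[\mathcal S(\Lambda)-\nu_n(\mathcal H_\Lambda)\big]=\frac{|\Omega'|}{|\Lambda|}\log\big[Z_\gamma\mathbb P_\gamma(G_n)\big].$$

By the Gibbs variational inequality, the logarithm of the integral in (16) is therefore at least

$$p_\gamma|\Omega'|-\log8-C(1+\gamma)A^8|\partial P|.$$

Insert this into (16) and use $|\Lambda|=|\Omega|+|\Omega'|-|\Omega\cap\Omega'|$. The remaining term $(p_*-p_\gamma)|\Omega\cap\Omega'|$ is at most $C(1+\gamma)\delta L^2|\partial P|$ by (14). This proves (17).

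### 5.3 Contours

Continue to assume $\rho(\gamma)\le T^2$. Call a vertex *incorrect* if it or one of its neighbors is not good. A *contour* is a connected component of the incorrect vertices, with diagonal steps allowed.

Fix a partition of the vertices into $\Gamma\ne\emptyset$ and $P_0,\dots,P_3$. Consider the event that $\Gamma$ is a union of contours and every vertex of $\partial P_n$ has label $n$. If this event is possible, the sets $B(P_n)$ are disjoint and $\sum_n|\partial P_n|\le8|\Gamma|$ whenever each $P_n$ is a union of components of $\Gamma^c$. We use only such partitions, with components taken without diagonal steps.

The remainder $R=\Lambda\setminus\bigcup_nB(P_n)$ has at most $|\Gamma|$ blocks. On the event, it contains $B_v$ for every $v\in\Gamma$ that is not good. There are at least $|\Gamma|/9$ such vertices, and each plaquette lies in at most four boxes. Hence $X_R\ge\tau|\Gamma|/36$.

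Drop the plaquettes between the regions. By (14) and (17), with $Z_n(\emptyset)=1$, the probability of the event is at most

$$\frac{e^{-(\kappa+\gamma)\tau|\Gamma|/36}}{Z_\gamma}\prod_nZ_n(P_n)\int_Re^{-\beta H_R+\kappa X_R}\le\exp\Big[-\Big(\frac{\kappa+\gamma}{36}-\frac{C(1+\gamma)}A\Big)\tau|\Gamma|\Big]\le e^{-c\tau|\Gamma|}. \tag{18}$$

The last step holds for large $A$, uniformly in $\gamma$.

Call a contour *small* if its diameter is less than $N/4$. For a finite connected set in the plane, the neighbors of the set in any one component of its complement form a connected set [15]. For a small contour, each component of the complement thus has one boundary label, and (18) applies.

The bound also applies to the union of all large contours. A vertex neighboring this union cannot be enclosed by a small contour. Given two such vertices in one component, we can divert a path between them around the exterior boundaries of the small contours it meets. The resulting path is good, so their labels agree.

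By the same diversion, two vertices have a common label unless there is a large contour, or one of them lies on or inside a small contour. There are at most $C^j$ connected sets of size $j$ containing or enclosing a given vertex, counted with their labelings. Therefore

$$\rho(\gamma)\le2\sum_{j\ge1}(Ce^{-c\tau})^j+\exp\Big[N^2\sum_{j\ge N/4}(Ce^{-c\tau})^j\Big]-1\le\tfrac12T^2 \tag{19}$$

for small $T$, uniformly in $N$ and $\gamma$.

### 5.4 Gibbs states

We have shown that $\rho(\gamma)$ never lies in $(T^2/2,T^2]$. On a fixed torus it is continuous in $\gamma$. As $\gamma\to\infty$, $X_\Lambda\to0$ in probability, so all vertices become good and $\rho(\gamma)\to0$. It follows that $\rho(0)\le T^2/2$ for every $N$.

Take $\nu_n$ at $\gamma=0$ and average it over even translations. By (15), it has $\langle|\sigma_i-e_n|^2\rangle\le CA^{-1/4}+CT^2$ at each site. Its relative entropy with respect to the torus Gibbs measure is at most $\log8$. Any limit point as $N\to\infty$ therefore maximizes the entropy minus $\beta$ times the energy per site.

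By the variational principle [16], the periodic maximizers are exactly the periodic Gibbs states. This proves Statement 3(a).

For any periodic Gibbs state, the same principle bounds $\kappa$ times the mean of $X_p$ by the difference between the pressures of $\beta H-\kappa X$ and $\beta H$. By (14), this difference is at most $C\delta$. Taking $A$ large proves Statement 3(b).

## 6 Future prospects

We have determined the two planar regions of the classical phase diagram and shown that stripes replace the vortex crystal at low temperature for $\lambda\le1$. Several questions remain.

- The vortex family also occupies a thin wedge with $1<\lambda<1.103$. Statement 1 covers it, but the estimates of Sec. 4 do not.
- We have not determined the direction selected in the xyFM, or the ground states in the spiral and skyrmion regions.
- The proof gives no useful estimate of the ordering temperature.
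- All our results concern classical spins. Stripe order for spin 1/2 is supported by refs. [4,5] but is not proved here.

## Appendix A. Brillouin-zone averages

Put $k_{1,2}=a\pm b$, so that $m=\cos a\cos b$ and $q=-\sin a\sin b$. Averages are symmetric under $M\leftrightarrow Q$, and $\langle M^iQ^j\rangle=\langle\cos^{2i}a\sin^{2j}a\rangle^2$. In particular,

$$\langle Q\rangle=\tfrac14,\quad\langle M^2\rangle=\tfrac9{64},\quad\langle MQ\rangle=\tfrac1{64},\quad\langle M^2Q\rangle=\tfrac1{256},\quad\langle M^2Q^2\rangle=\tfrac9{16384}.$$

The averages over $b$ of $\sin^2b/(1-M)$ and $\sin^2b/(1-M)^2$ are $1/(1+|\sin a|)$ and $1/(2|\sin a|)$. Hence

$$\Big\langle\frac Q{1-M}\Big\rangle=\frac4\pi-1,\quad\Big\langle\frac Q{(1-M)^2}\Big\rangle=\frac1\pi,\quad\langle MQu\rangle=\frac4\pi-\frac{81}{64},\quad\langle MQu^2\rangle=\frac{225}{64}-\frac{11}\pi.$$

Using also $Qu\le1/9$, we find

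$$\langle f_+\rangle>0.420,\qquad\langle Qf_+\rangle\le\tfrac29\big(\tfrac{54}5\langle MQ\rangle+9\langle MQu\rangle\big)<0.053,\qquad\langle Qf_-\rangle\ge\tfrac3{128}.$$

In the next estimate we write $MW=M(1-Q)-M^2$ and use $(1-Q)^{-2}\ge1+2Q+3Q^2$:

$$\Big\langle\frac{f_-}{(1-Q)^2}\Big\rangle\le\frac85\Big(\frac4\pi-\frac54\Big)+3\Big(\frac4\pi-1-\frac9{64}-\frac2{256}-\frac{27}{16384}\Big)<0.407.$$

The weight factors as

$$\chi=\frac1{(1-b_+Q)(1-b_-Q)},\qquad b_\pm=\frac{g^2-(1\pm\sqrt2)\omega}{1-(1\pm\sqrt2)\omega}.$$

By (6), $|b_+|<1$ and $0\le b_-<1$. Thus $\chi$ is convex, and its $j$th Taylor coefficient is at most $j+1$.

If $\chi'(0)\ge0$, then $1\le\chi\le(1-Q)^{-2}$, and the average in (13) exceeds $0.420-0.407$. Otherwise $-1<\chi'(0)<0$, so $1-Q\le\chi\le(1-Q)^{-2}-2Q$. The average then exceeds $0.420-0.053-0.407+3/64>0.006$. This proves (13).

## Appendix B. Gaussian estimates

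We prove (14) by a harmonic approximation in small boxes, as in refs. [9,10]. Let $d(\varphi)$ be the value of $d_i$ in the state $\varphi$. By (3) and (7), we can choose $\kappa$ so that

$$\kappa\mathcal E_p\le\tfrac12h_p,\qquad 4\kappa\,d(\varphi)^2\le F(\varphi)-F(0). \tag{20}$$

**Upper bound in one box.** Let $E$ be an $\ell\times\ell$ box. Configurations with $\beta H_E>\ell^3$ contribute at most $e^{-\ell^3/2+C\ell^2}$, which is negligible compared with $e^{p_*\ell^2}$.

For the other configurations, let $\varphi$ be the azimuth of a corner spin. By (7), all $|\theta_i|,|z_i|\le C\ell^2\sqrt T$. Replace $h_p$ and $\mathcal E_p$ by their quadratic parts, and $d_i$ by $d(\varphi)$. This changes the exponent by $O(\ell^8\sqrt T)=o(1)$.

With the corner azimuth fixed, the Hessian has eigenvalues in $[c\ell^{-3},C]$. It agrees with the periodic Hessian on all but $O(\ell)$ rows and columns. By interlacing, their log-determinants differ by $O(\ell\log\ell)$, once the periodic zero mode is omitted. The Riemann sums for $F$ converge uniformly in $\varphi$, by the lower bound on $\Delta$ in Sec. 4. Since the spin measure is $d\theta\,dz/4\pi$, the Gaussian integral equals

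$$\exp\big\{\ell^2[\log(T/4)-F(\varphi)+o(1)]\big\}. \tag{21}$$

To include $X_E$, bound $e^{\kappa(\beta\mathcal E_p-A)_+}$ by $1+e^{\kappa(\beta\mathcal E_p-A)}$ and expand the product. For any $j$ plaquettes, the form $\kappa\sum\mathcal E_p$ has rank at most $8j$ and is at most half the quadratic energy. The Gaussian mean of $e^{\kappa\beta\sum\mathcal E_p}$ is therefore at most $2^{4j}$. The whole product contributes at most $(1+16e^{-\kappa A})^{\ell^2}$.

The terms $d(\varphi)^2$ are absorbed by (20). For large $A$ and then large $\beta$, the box integral is at most $e^{(p_*+\delta/2)\ell^2}$.

**General sets.** Tile the torus by these boxes. Each plaquette of $E$ outside a complete box has $-\beta h_p+\kappa X_p\le C$. Incomplete boxes contain at most $C\ell^2|\partial E|$ sites, and $|p_*|\le C\log\beta$. The total error is at most $C|E|/\ell+C\ell^2|\partial E|\log\beta$. This gives the first inequality of (14).

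**Lower bound.** Use a product trial measure over the boxes. In each box take the Gaussian at $\varphi=0$ with $\theta=z=0$ outside, conditioned on quadratic energy at most $T\ell^3$. The conditioning has probability $1-o(1)$, and (21) holds for this boundary condition by the same interlacing.

The measure is even in $(\theta,z)$, so quadratic terms between different boxes have mean zero. Anharmonic terms contribute $o(1)$ per box. The variational inequality therefore gives $p_0\ge p_*-\delta$.

Jensen's inequality and the upper bound with $E=\Lambda$ now give $\mathbb E_0X_\Lambda\le2\delta|\Lambda|/\kappa$. A second use of Jensen gives $p_\gamma\ge p_0-2\gamma\delta/\kappa$, which completes the proof of (14).

## Appendix C. Joining two configurations

We prove (16). Let $\sigma$ be a configuration on $\Omega$ with $Y=0$, and let $\sigma'$ be any configuration on $\Omega'$. Call $v\in\partial P$ *matched* if it also has label $n$ in $\sigma'$.

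**(1) Circuits.** Number the four parity classes of vertices by $j=0,\dots,3$. Around each $v\in\partial P$ we choose a square circuit with radius between $(11+2j)L/20$ and $(12+2j)L/20$. With these ranges, two distinct sides of the circuits are either at least $L/20$ apart, or perpendicular and intersecting. The *strip* of a circuit consists of the plaquettes within distance $w+2$ of it.

At a matched vertex, averaging over the radius gives a choice for which, in both configurations,

$$\sum_{p\text{ touching the circuit}}X_p\le C\tau/L,\qquad\sum_{p\text{ in the strip}}X_p\le C\tau w/L. \tag{22}$$

Take the smallest such radius. The circuit is quiet in both configurations, so all its spins are within $1/4$ of $e_n$. At unmatched vertices take the smallest allowed radius.

**(2) Interpolating the azimuth.** On the matched circuits, let $u$ be the small difference between the azimuths of $\sigma'$ and $\sigma$. For a side $I$, define

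$$\|u\|_I^2=w\sum_I|\nabla u|^2+w^{-1}\sum_Iu^2.$$

Then $\max_Iu^2\le C\|u\|_I^2$. By (22),

$$\|u\|_I^2\le C\Big[wT\Big(AL+\frac\tau L\Big)+\frac\tau{wL}\Big]\le CA^2.$$

Extend $u$ from $I$ by multiplying its value at the nearest point of $I$ by $(1-\mathrm{dist}(i,I)/w)_+$. The extension has $\sum|\nabla\cdot|^2\le C\|u\|_I^2$. Its restriction to a perpendicular side meeting $I$ has squared norm at most $C\|u\|_I^2$.

Let $f_1$ be the sum of these extensions over the horizontal matched sides. Let $f_2$ be the sum of the extensions of $u-f_1$ from the vertical matched sides. Since $u-f_1$ vanishes at intersections, $f_2$ vanishes on the horizontal matched sides.

Thus $f=f_1+f_2$ equals $u$ on all matched circuits and is supported within distance $w$ of them. It depends only on the spins on those circuits. Each side meets a bounded number of others, so

$$\beta\sum|\nabla f|^2\le C\frac\tau A|\partial P|. \tag{23}$$

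**(3) The joined configuration.** Let $K$ be the union of $B(P\setminus\partial P)$ and the chosen squares, with all circuit sites removed. Then $K\subset\Omega$ and $K^c\subset\Omega'$. Because every radius is at least $0.55L$, a plaquette meeting both $K$ and $K^c$ touches a circuit.

On $K$, let $\sigma''_i$ be $\sigma_i$ rotated about $z$ through $f(i)$. On $K^c$, let $\sigma''=\sigma'$. Retain also the unused spins, namely $\sigma$ on $E_1=\Omega\setminus K$ and $\sigma'$ on $E_2=\Omega'\cap K$. The sets $E_1,E_2$ partition $\Omega\cap\Omega'$, and their boundaries have length at most $CL|\partial P|$.

For fixed radii and a fixed matched set, the map

$$(\sigma,\sigma')\mapsto(\sigma'',\ \sigma|_{E_1},\ \sigma'|_{E_2})$$

is injective and measure preserving. Indeed, the rotation angles depend only on spins that are retained without rotation.

**(4) The energy cost.** Outside the strips, each plaquette of $\sigma''$ is copied from $\sigma$ or $\sigma'$. None of these copies is counted again in $E_1$ or $E_2$. The strips of unmatched circuits cost at most $C(1+\gamma)\beta L^2Y(\sigma')$.

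On matched circuits the azimuths agree after rotation, and the $z$ components are controlled by $\mathcal E_p$. Every other strip plaquette therefore satisfies

$$\mathcal E_p(\sigma'')\le C\Big[\mathcal E_p(\sigma)+\mathcal E_p(\sigma')+\sum_{\langle ij\rangle\subset p}|f(i)-f(j)|^2\Big].$$

We also have $\beta h_p+\gamma X_p\le C(1+\gamma)(1+\beta\mathcal E_p)$ and $\beta\mathcal E_p\le A+X_p$. Using (22), (23) and $AwL\le C\tau/A$, we obtain

$$\mathcal H_\Lambda(\sigma'')+\mathcal H_{E_1}(\sigma)+\mathcal H_{E_2}(\sigma')\le\mathcal H_\Omega(\sigma)+\mathcal H_{\Omega'}(\sigma')+C(1+\gamma)\Big[\frac\tau A|\partial P|+\beta L^2Y(\sigma')\Big].$$

Exponentiate and integrate. The variable $\sigma''$ gives at most $Z_\gamma$. By (14), the unused spins give at most $\exp[p_*|\Omega\cap\Omega'|+C\tau|\partial P|/A]$. There are at most $(2L)^{|\partial P|}$ choices of radii and matched set, and this factor is absorbed in the error term. This proves (16).
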